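\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Column randomization without logarithmic losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A:\R^n\to\R^m$ satisfy $|\|Ax\|_2^2-1|\le\delta\sqrt{k}$ for all $k$-sparse unit vectors $x$ and all $k\le\max\{1,1/\delta^2\}$, and let $A_\eps$ be obtained by multiplying the columns of $A$ by independent signs. We prove that for every $T\subset\R^n$ and $p\ge1$,
$$
\Bigl\|\sup_{t\in T}\bigl|\|A_\eps t\|_2-\|t\|_2\bigr|\Bigr\|_{L_p}\le C\delta\Bigl\|\sup_{t\in T}\Bigl|\sum_{i=1}^n\eps_it_i\Bigr|\Bigr\|_{L_p}.
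$$
This sharpens a theorem of Mendelson: the estimate is dimension-free for every $\delta$, and the gaussian mean-width is replaced by the smaller Bernoulli mean-width. It is attained, up to a constant, on a translate of every set. We also characterize the matrices that act on all sets as a gaussian matrix does, with no logarithmic loss, once their columns are randomly signed \emph{and permuted}. As an application, one Hadamard transform and one signed permutation embed any set in a dimension that does not depend on $n$.
\end{abstract}

\section{Introduction}
A random operator can stand in for an isometry if, for any set fixed in advance, a typical realization almost preserves the Euclidean norms of the points in that set. The first result of this kind is the Johnson--Lindenstrauss Lemma \cite{JL}, and its gaussian version for general sets is the standard against which other ensembles are measured. For a bounded $T\subset\R^n$ and a standard gaussian vector $g$, let
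$$
\ell_*(T)=\E\sup_{t\in T}|\inr{g,t}|\qquad{\rm and}\qquad d_T=\sup_{t\in T}\|t\|_2 .
$$

\begin{Theorem}[see \cite{LMPV}]\label{thm:gauss}
If $\Gamma:\R^n\to\R^m$ has independent standard gaussian entries, then for every $T\subset\R^n$ and $p\ge1$,
$$
\Bigl\|\sup_{t\in T}\bigl|\|m^{-1/2}\Gamma t\|_2-\|t\|_2\bigr|\Bigr\|_{L_p}\le\frac{C}{\sqrt m}\bigl(\ell_*(T)+\sqrt p\,d_T\bigr).
$$
\end{Theorem}

Here and below, $c,C,c_0,\dots$ are positive absolute constants, and all sets are bounded and nonempty.

Krahmer and Ward \cite{KW} discovered that for finite sets much less randomness is needed. Let $\eps=(\eps_i)_{i=1}^n$ be a vector of independent symmetric signs, and put $D_\eps={\rm diag}(\eps_1,\dots,\eps_n)$ and $A_\eps=AD_\eps$. If $A$ is almost isometric on $\Sigma_k$, the set of $k$-sparse unit vectors, then with high probability $A_\eps$ is almost isometric on any given set of $\exp(ck)$ points. To handle general sets one uses several levels of sparsity.

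\begin{Definition}
A matrix $A$ is \emph{$\delta$-regular} if for every integer $1\le k\le\max\{1,1/\delta^2\}$,
$$
\sup_{x\in\Sigma_k}\bigl|\|Ax\|_2^2-1\bigr|\le\delta\sqrt k .
$$
\end{Definition}

For such a matrix, the theorem of Oymak, Recht and Soltanolkotabi \cite{ORS} bounds the error in the squared norms by $\max\{\rho,\rho^2\}d_T^2$ with probability $1-e^{-\eta}$, where $\rho=C\delta\sqrt{1+\eta}\,\ell_*(T)/d_T$. Mendelson obtained a gaussian probability estimate, at the price of a factor that depends on $n$.

\begin{Theorem}[\cite{Men}]\label{thm:men}
Let $A$ be $\delta$-regular and set $\Lambda=\max\{1,\delta^2\log(n\delta^2)\}$. For $T\subset\R^n$ and $u\ge1$, with probability at least $1-2\exp(-cu^2(\ell_*(T)/d_T)^2)$,
$$
\sup_{t\in T}\bigl|\|A_\eps t\|_2^2-\|t\|_2^2\bigr|\le Cu^2\bigl(\Lambda d_T\delta\ell_*(T)+(\delta\ell_*(T))^2\bigr).
$$
\end{Theorem}

Variants appear in \cite{BM,DMS}. They too are stated in terms of $\ell_*(T)$, and have logarithmic factors in the error or in the range of $\delta$.

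Even when $\Lambda=1$, Theorem \ref{thm:men} loses information. Applied to $T=\Sigma_k$, it returns an error of order at least $\delta\sqrt{k\log(en/k)}$, although $\delta\sqrt k$ was assumed. The reason is that $\ell_*(T)$ is not the right parameter. Set
$$
b_p(T)=\Bigl\|\sup_{t\in T}|\inr{\eps,t}|\Bigr\|_{L_p},\qquad b(T)=b_1(T).
$$
The Bernoulli mean-width $b(T)$ is at most $\sqrt{\pi/2}\,\ell_*(T)$, and it can be smaller by a factor of $\sqrt{\log n}$. For example, if $T=\Sigma_k+F$ and $F$ consists of at most $e^k$ unit vectors, then $b(T)\sim\sqrt k$ while $\ell_*(T)\sim\sqrt{k\log(en/k)}$. Our main result is the following.

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. If $\delta>0$ and $A$ is $\delta$-regular, then for every $T\subset\R^n$ and $p\ge1$,
\begin{equation}\label{eq:main}
\Bigl\|\sup_{t\in T}\bigl|\|A_\eps t\|_2-\|t\|_2\bigr|\Bigr\|_{L_p}\le C\delta\,b_p(T).
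\end{equation}
In particular, for $u>0$, with probability at least $1-e^{-u^2}$ the supremum is at most $C\delta(b(T)+ud_T)$.
\end{Theorem}

Passing to squares and using $b(T)\le C\ell_*(T)$ gives Theorem \ref{thm:men} without $\Lambda$, and with $u$ instead of $u^2$ in the first term.

\begin{Corollary}\label{cor:main}
If $A$ is $\delta$-regular and $u\ge1$, then with probability at least $1-\exp(-u^2(\ell_*(T)/d_T)^2)$,
$$
\sup_{t\in T}\bigl|\|A_\eps t\|_2^2-\|t\|_2^2\bigr|\le C\bigl(ud_T\delta\ell_*(T)+(u\delta\ell_*(T))^2\bigr).
$$
\end{Corollary}

The corollary could also be derived from \cite{KW} by standard chaining (see Lemma \ref{lem:sets}). The Bernoulli width requires a new ingredient, Theorem \ref{thm:infty}. It states that \emph{all} the coordinates of $(A^*A-{\rm Id})D_\eps t$ are of order $\delta\|t\|_2$, without the $\sqrt{\log n}$ that a union bound would cost.

The next lemma shows that \eqref{eq:main} is attained by every set, once that set is translated in one extra direction. We make no such claim without the translation.

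\begin{Lemma}\label{lem:sharp}
For $0<\delta\le1$ there is a $\delta$-regular $A:\R^{n+1}\to\R^{n+1}$ such that for every $T\subset\R^n$ and $p\ge1$, the left-hand side of \eqref{eq:main} for $T'=\{(d_T,t):t\in T\}$ is at least $c\delta\,b_p(T')$.
\end{Lemma}

\begin{proof}
Let $A(x_0,x)=(x_0+\frac\delta3\sum_{i=1}^nx_i,x)$. On $\Sigma_k$ the norm changes by at most $\delta\sqrt k/3$, so $A$ is $\delta$-regular. We may assume that $T$ is compact. Given $\eps_1,\dots,\eps_n$, let $t$ attain $S=\sup_{t\in T}|\inr{\eps,t}|$. With probability at least $1/2$ we have $\eps_0\inr{\eps,t}\ge0$, and then the error at $(d_T,t)$ is
$$
\sqrt{(d_T+\delta S/3)^2+\|t\|_2^2}-\sqrt{d_T^2+\|t\|_2^2}\ge\frac{\delta S}{3\sqrt2}.
$$
Finally, $b_p(T')\le b_p(T)+d_T\le Cb_p(T)$.
\end{proof}

\begin{Remark}\label{rem:signs}
Regularity is also necessary. Suppose that $\delta\le1$ and that $\E\sup_{t\in T}|\|A_\eps t\|_2-\|t\|_2|\le\delta\ell_*(T)$ for every $T$. Taking $T$ to be the sphere of a coordinate subspace shows that $|\|Ax\|_2-1|\le\delta\sqrt k$ on $\Sigma_k$, so $A$ is $3\delta$-regular. By Lemma \ref{lem:weights} below, $\|x\|_2\le20\delta\|x\|_1$ on $\ker A$. For $m<n$, the Garnaev--Gluskin estimate on Gelfand widths \cite{GG} then forces
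$$
\delta\ge c\min\bigl\{1,\sqrt{\log(en/m)/m}\bigr\}.
$$
\end{Remark}

Thus, when $n\gg m\gg1$, no deterministic matrix with random column signs matches Theorem \ref{thm:gauss}. Our second result is that this last logarithm disappears if the columns are also permuted. Let $U$ be a uniformly distributed signed permutation matrix.

\begin{Theorem}\label{thm:perm}
Let $A:\R^n\to\R^m$ and $\delta>0$, and consider the conditions
\begin{itemize}
\item[(a)] $\sup_{x\in\Sigma_k}|\|Ax\|_2-1|\le\delta\sqrt{k\log(en/k)}$ for every $1\le k\le n$;
\item[(b)] $\bigl(\frac1n\sum_{i=1}^n|\|Ae_i\|_2-1|^p\bigr)^{1/p}\le\delta\sqrt p$ for every $p\ge1$.
\end{itemize}
If both hold, then for every $T\subset\R^n$ and $p\ge1$,
\begin{equation}\label{eq:perm}
\Bigl\|\sup_{t\in T}\bigl|\|AUt\|_2-\|t\|_2\bigr|\Bigr\|_{L_p}\le C\delta\bigl(\ell_*(T)+\sqrt p\,d_T\bigr).
\end{equation}
If only (a) holds, then \eqref{eq:perm} holds for $p\ge\log(en)$. Conversely, if \eqref{eq:perm} holds for all $T$ and $p$, then (a) and (b) hold with $C'\delta$ in place of $\delta$.
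\end{Theorem}

A typical realization of $m^{-1/2}\Gamma$ satisfies (a) and (b) with $\delta=C/\sqrt m$. Hence \emph{any} matrix with unit columns that acts on sparse vectors as well as a gaussian matrix does recovers Theorem \ref{thm:gauss} in full after a random signed permutation. For such matrices, this closes the logarithmic gap between the restricted isometry property and the Johnson--Lindenstrauss property left in \cite{KW}. Signed permutations were recently used for dimension reduction in \cite{Chi}, under coherence-type assumptions on a pair of orthogonal matrices. In Section \ref{sec:appl} we apply Theorem \ref{thm:perm} to a partial Hadamard matrix.

\vskip0.3cm
The proofs use two deep results. The first is Talagrand's majorizing measures theorem \cite{Tal}, and the second is the Bernoulli theorem of Bednorz and Lata{\l}a \cite{BL}.

\begin{Theorem}\label{thm:MM}
Every finite $T\subset\R^n$ has subsets $(T_s)_{s\ge0}$, with $|T_s|\le2^{2^s}$ and $T_s=T$ for large $s$, and maps $\pi_s:T\to T_s$, with $\pi_st=t$ for large $s$, such that
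$$
\sup_{t\in T}\sum_{s\ge0}2^{s/2}\|\pi_{s+1}t-\pi_st\|_2\le C\ell_*(T).
$$
\end{Theorem}

\begin{Theorem}\label{thm:BL}
Every $T\subset\R^n$ is contained in a sum $T'+T''$, where $\sup_{t\in T'}\|t\|_1+\ell_*(T'')\le Cb(T)$.
\end{Theorem}

In \cite{BL} the widths are defined without absolute values. To get this version, apply that result to $T\cup\{0\}$ and translate so that $0\in T''$.

We also need three classical facts on Bernoulli sums. If $f$ is a seminorm on $\R^n$, then hypercontractivity and Talagrand's concentration inequality (see \cite{LT,OD}) give
\begin{align}
\|f(\eps)\|_{L_q}&\le\sqrt{\tfrac{q-1}{p-1}}\,\|f(\eps)\|_{L_p}\quad(1<p\le q),\qquad\|f(\eps)\|_{L_2}\le C\E f(\eps),\label{eq:hyper}\\
\|f(\eps)\|_{L_q}&\le\E f(\eps)+C\sqrt q\sup_{\|z\|_2\le1}f(z)\quad(q\ge1).\label{eq:conc}
\end{align}
And by \cite{Hit}, with $B_1^n$ and $B_2^n$ the unit balls of $\ell_1^n$ and $\ell_2^n$,
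\begin{equation}\label{eq:hit}
t\in C\|\inr{\eps,t}\|_{L_p}\bigl(B_1^n+p^{-1/2}B_2^n\bigr)\qquad(t\in\R^n,\ p\ge1).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}
Denote by $(x_i^*)$ the nonincreasing rearrangement of $(|x_i|)$, and by $P_I$ the projection onto the coordinates in $I$. Put
$$
M=A^*A-{\rm Id},\qquad Z(x)=\|Ax\|_2-\|x\|_2,\qquad Q(x)=\|Ax\|_2^2-\|x\|_2^2=\inr{Mx,x},
$$
and note that
\begin{equation}\label{eq:ZQ}
|Z(x)|\,\|x\|_2\le|Q(x)|\le|Z(x)|\bigl(2\|x\|_2+|Z(x)|\bigr).
\end{equation}
The first two subsections will be used again in Section \ref{sec:perm}.

\subsection{Preliminary estimates}
For weights $w_1\ge\dots\ge w_n>0$, define the norm $\|x\|_w=\sum_iw_ix_i^*$.

\begin{Lemma}\label{lem:weights}
If $|Z(x)|\le\delta\sqrt k\,w_k$ for every $1\le k\le n$ and $x\in\Sigma_k$, then $|Z(x)|\le20\delta\|x\|_w$ for every $x\in\R^n$.
\end{Lemma}

\begin{proof}
We first claim that if $|Z(x)|\le\omega\|x\|_2$ on a subspace $E$, then $Z$ is $7\omega$-Lipschitz on $E$. If $\omega\ge1/2$, the Lipschitz constant is at most $2+\omega\le5\omega$. If $\omega<1/2$, let $P$ be the orthogonal projection onto $E$, so that $\|PMP\|\le5\omega/2$. The gradient of $Z|_E$ is homogeneous of degree zero, and at a unit vector $x$ it equals
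$$
\frac{PMx}{\|Ax\|_2}+\Bigl(\frac1{\|Ax\|_2}-1\Bigr)x,
$$
which has norm at most $5\omega+2\omega$.

Now let $x^{(j)}$ be the part of $x$ carried by the coordinates whose ranks, in decreasing order of absolute value, lie in $[2^j,2^{j+1})$. Then $\|x^{(j)}\|_2\le2^{j/2}x^*_{2^j}$. The first $j+1$ parts lie in a coordinate subspace on which the claim applies with $\omega=\delta2^{(j+1)/2}w_{2^j}$. Adding the parts one at a time,
$$
|Z(x)|\le7\sqrt2\,\delta\sum_{j:\,2^j\le n}2^jw_{2^j}x^*_{2^j}\le14\sqrt2\,\delta\|x\|_w.\qedhere
$$
\end{proof}

For real $q\ge1$ set
$$
K_q=\{x:\|x\|_2\le1,\ \|x\|_w\le\sqrt q\},\qquad h_q(y)=\sup_{x\in K_q}\inr{x,y}.
$$

\begin{Lemma}\label{lem:bilinear}
If $|Z(x)|\le\delta\|x\|_w$ for every $x$, then for $1\le k\le q$, $x\in K_k$ and $y\in K_q$,
$$
|\inr{Mx,y}|\le4\delta\sqrt q\,(1+\delta\sqrt k).
$$
\end{Lemma}

\begin{proof}
Let $N(z)=\|z\|_2+\delta\|z\|_w$. By \eqref{eq:ZQ}, $|Q(z)|\le2\delta\|z\|_wN(z)$. If $N(x)=N(y)=1$, then
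$$
4|\inr{Mx,y}|\le|Q(x+y)|+|Q(x-y)|\le8\delta(\|x\|_w+\|y\|_w).
$$
By homogeneity, $|\inr{Mx,y}|\le2\delta(\|x\|_wN(y)+\|y\|_wN(x))$ for all $x,y$, and the claim follows.
\end{proof}

\subsection{Chaining and decoupling}
We use the following observation repeatedly. If $\|\xi_r\|_{L_{q_r}}\le\kappa$, where $q_r\ge q\ge1$ and $\sum_re^{-q_r}\le1$, then
\begin{equation}\label{eq:max}
\bigl\|\max_r|\xi_r|\bigr\|_{L_q}\le2e\kappa .
\end{equation}
Indeed, $\max_r|\xi_r/e\kappa|^q\le1+\sum_r|\xi_r/e\kappa|^{q_r}$, and the right-hand side has mean at most $2$. The next lemma is a standard form of generic chaining (cf.\ \cite{Dir}).

\begin{Lemma}\label{lem:chain}
Let $(X_t)_{t\in\R^n}$ be a continuous process with values in a normed space, with $X_0=0$. Let $p\ge1$, and assume that $\|\,\|X_x-X_y\|\,\|_{L_q}\le\kappa\sqrt q\|x-y\|_2$ for all $x,y$ and all $q\ge p$. Then for every $T$,
$$
\Bigl\|\sup_{t\in T}\|X_t\|\Bigr\|_{L_p}\le C\kappa\bigl(\ell_*(T)+\sqrt p\,d_T\bigr).
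$$
\end{Lemma}

\begin{proof}
We may assume that $T$ is finite. Use Theorem \ref{thm:MM}, and let $2^{s_0}\le p<2^{s_0+1}$. As $|T_{s_0}|\le2^p$, we have $\|\max_{t\in T_{s_0}}\|X_t\|\,\|_{L_p}\le2\kappa\sqrt p\,d_T$. For $s\ge s_0$ there are at most $8^{2^s}$ pairs $(x,y)=(\pi_{s+1}t,\pi_st)$ with $x\ne y$. For each of them, the ratio $\|X_x-X_y\|/(2^{s/2}\|x-y\|_2)$ has $L_{2^{s+2}}$ norm at most $2\kappa$. Since $\sum_s(8e^{-4})^{2^s}\le1$, \eqref{eq:max} shows that the maximum of all these ratios has $L_p$ norm at most $4e\kappa$. Summing along the chains completes the proof.
\end{proof}

Next we pass from a single vector to a set. The argument follows the proofs of subgaussian increments in \cite{LMPV,PV}.

\begin{Lemma}\label{lem:sets}
Let $\Gamma$ be a random matrix and $p\ge1$. Assume that $\|\,\|\Gamma x\|_2^2-1\|_{L_q}\le\kappa\sqrt q+\kappa^2q$ for all unit vectors $x$ and all $q\ge p$. Then for every $T$,
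$$
\Bigl\|\sup_{t\in T}\bigl|\|\Gamma t\|_2-\|t\|_2\bigr|\Bigr\|_{L_p}\le C\kappa\bigl(\ell_*(T)+\sqrt p\,d_T\bigr).
$$
\end{Lemma}

\begin{proof}
We verify the assumption of Lemma \ref{lem:chain} for $X_x=\|\Gamma x\|_2-\|x\|_2$. Let $q\ge p$. Since $|a-1|\le\min\{|a^2-1|,|a^2-1|^{1/2}\}$ for $a\ge0$,
\begin{equation}\label{eq:onepoint}
\|X_x\|_{L_q}\le2\kappa\sqrt q\|x\|_2 .
\end{equation}
Let $x,y$ be unit vectors. If $\kappa\sqrt q\ge1$, use $|X_x-X_y|\le\|\Gamma(x-y)\|_2$ and \eqref{eq:onepoint}. If $\kappa\sqrt q<1$, note that $|a-b|\le|a^2-b^2|+|a-1||a-b|$ for $a,b\ge0$. Hence
$$
|X_x-X_y|\le|\inr{(\Gamma^*\Gamma-{\rm Id})(x-y),x+y}|+|X_x|\,\|\Gamma(x-y)\|_2 .
$$
By polarization, $\|\inr{(\Gamma^*\Gamma-{\rm Id})v,v'}\|_{L_q}\le2\kappa\sqrt q$ for unit vectors $v,v'$. So the first term has $L_q$ norm at most $4\kappa\sqrt q\|x-y\|_2$. By the Cauchy--Schwarz inequality and \eqref{eq:onepoint} with $2q$, the second has $L_q$ norm at most $C\kappa\sqrt q\|x-y\|_2$.

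For general $\|x\|_2\ge\|y\|_2>0$, put $\bar x=x\|y\|_2/\|x\|_2$. Then $X_x-X_{\bar x}=X_{x-\bar x}$, and both $\|x-\bar x\|_2$ and $\|\bar x-y\|_2$ are at most $\|x-y\|_2$. The required bound follows from \eqref{eq:onepoint} and the case of equal norms.
\end{proof}

As in \cite{Men}, the assumption of Lemma \ref{lem:sets} will be checked by decoupling. If $I$ is a uniformly chosen set of $\lfloor n/2\rfloor$ coordinates and $i\ne j$, then $Pr(i\in I,\,j\notin I)$ is at least $1/4$ and does not depend on $i,j$. The off-diagonal part of $Q(Vt)$ is therefore a multiple, by at most $4$, of $\E_I\inr{MVP_It,VP_{I^c}t}$. Thus, for any random matrix $V$ and unit vector $t$,
\begin{equation}\label{eq:decouple}
\|Q(Vt)\|_{L_q}\le\max_j\|Q(Ve_j)\|_{L_q}+4\max_{|I|=\lfloor n/2\rfloor}\|\inr{MVP_It,VP_{I^c}t}\|_{L_q}.
\end{equation}

\subsection{Estimating $\|MD_\eps t\|_\infty$}
Let $A$ be $\delta$-regular and put $k_0=\max\{1,\lfloor\delta^{-2}\rfloor\}$. Then
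\begin{equation}\label{eq:allk}
|Z(x)|\le3\delta\sqrt k\qquad{\rm for\ every}\ k\ {\rm and}\ x\in\Sigma_k .
\end{equation}
For $k\le k_0$ this follows from \eqref{eq:ZQ}. For $k>k_0$ we have $\delta\sqrt k\ge1$, and splitting $x$ into at most $2k/k_0$ blocks of at most $k_0$ coordinates gives $\|Ax\|_2^2\le(1+\delta\sqrt{k_0})2k/k_0\le8\delta^2k$.

Apply Lemma \ref{lem:weights} with $w_i\equiv1$ and rename $60\delta$ as $\delta$. For the rest of this section we assume only that
\begin{equation}\label{eq:l1}
|Z(x)|\le\delta\|x\|_1\qquad{\rm for\ every}\ x\in\R^n,
\end{equation}
and $K_q=B_2^n\cap\sqrt qB_1^n$. By Lemma \ref{lem:bilinear}, $|M_{ij}|\le4\delta(1+\delta)$ for all $i,j$.

\begin{Theorem}\label{thm:infty}
For every $t\in\R^n$, \ $\E\|MD_\eps t\|_\infty\le C\delta(1+\delta)\|t\|_2$.
\end{Theorem}

\begin{proof}
Let $\|t\|_2=1$ and $Y=MD_\eps t$. We have $\E\|A_\eps t\|_2^2=\sum_jt_j^2\|Ae_j\|_2^2\le(1+\delta)^2$, and by \eqref{eq:l1}, for every $v$,
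\begin{equation}\label{eq:CS}
|\inr{v,Y}|\le(\|v\|_2+\delta\|v\|_1)\|A_\eps t\|_2+\|v\|_2 .
\end{equation}
Taking $v=e_i$ proves the theorem when $\delta\ge1$. So assume that $\delta<1$. Then $|M_{ij}|\le8\delta$, and hence $\|Y_i\|_{L_2}\le8\delta$.

\vskip0.2cm
\noindent{\bf Step 1: few coordinates are likely to be large.} Let $\alpha_i=Pr(|Y_i|>25\delta)$. We claim that
\begin{equation}\label{eq:alpha}
\alpha_r^*\le C/\sqrt r\qquad{\rm for}\ 1\le r\le\min\{n,\delta^{-4}\}.
\end{equation}
Put $k=\lfloor\sqrt r\rfloor\le\delta^{-2}$. In the spirit of Maurey's empirical method, we replace $D_\eps t$ by a sparse random vector $X$. If $t_j^2\ge1/k$, set $X_j=\eps_jt_j$. Otherwise set $X_j=\eps_j\eta_j/\sqrt k$, where the $\eta_j$ are independent $\{0,1\}$-valued variables with means $kt_j^2$, independent of $\eps$.

By Chebyshev's inequality, the event $\mathcal A=\{\sum_j\eta_j\le2k\}$ has probability at least $1-1/k$. On $\mathcal A$ we have $\|X\|_2^2\le3$ and $\|X\|_1\le3\sqrt k$, so $X\in3K_k$. By Lemma \ref{lem:bilinear}, $\inr{MX,y}\le24\delta\sqrt k$ for all $y\in K_k$. Testing with $y=k^{-1/2}\sum_{i\in J}\pm e_i$, $|J|=k$, shows that on $\mathcal A$ fewer than $k$ coordinates of $MX$ exceed $24\delta$ in absolute value.

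Let $\phi:\R\to[0,1]$ be smooth, equal to $0$ on $[-24\delta,24\delta]$ and to $1$ outside $[-25\delta,25\delta]$, with $|\phi^{(4)}|\le C\delta^{-4}$. When $t_j^2<1/k$, the variables $\eps_jt_j$ and $X_j$ have the same first three moments, and their fourth moments are at most $t_j^2/k$. Exchanging them one at a time and using Taylor's formula (Lindeberg's argument),
$$
|\E\phi(Y_i)-\E\phi((MX)_i)|\le C\delta^{-4}\sum_jM_{ij}^4\frac{t_j^2}k\le\frac{C'}k .
$$
Therefore $\alpha_i\le Pr(\mathcal A\cap\{|(MX)_i|>24\delta\})+C/k$. Summing over the $r$ indices with the largest $\alpha_i$ gives $r\alpha_r^*\le k+Cr/k$, which proves \eqref{eq:alpha}.

\vskip0.2cm
\noindent{\bf Step 2: a small set of coordinates.} We claim that
\begin{equation}\label{eq:heavy}
\E\max_{i\in H}|Y_i|\le C\delta\qquad{\rm whenever}\ |H|\le\delta^{-4}.
\end{equation}
List $(Y_i)_{i\in H}$ as $\xi_1,\xi_2,\dots$ in decreasing order of $\alpha_i$. For $q\ge2$, \eqref{eq:hyper} gives $\|\xi_r\|_{L_{2q}}\le\sqrt3\|\xi_r\|_{L_q}$. By the Cauchy--Schwarz inequality and \eqref{eq:alpha},
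$$
\E|\xi_r|^q\le(25\delta)^q+C3^{q/2}r^{-1/4}\,\E|\xi_r|^q .
$$
Take $q=\frac14\log r$. If $r$ exceeds an absolute constant $r_0$, then $q\ge2$ and $C3^{q/2}r^{-1/4}\le1/2$, so $\|\xi_r\|_{L_q}\le50\delta$. Another application of \eqref{eq:hyper} gives $\|\xi_r\|_{L_{q_r}}\le C\delta$ for $q_r=2+2\log r$. The same holds for $r\le r_0$, because $\|\xi_r\|_{L_2}\le8\delta$. Now \eqref{eq:heavy} follows from \eqref{eq:max}.

\vskip0.2cm
\noindent{\bf Step 3: the remaining coordinates.} Let $i^*=i^*(\eps)$ be the first index at which $|Y_i|$ is maximal. Set $\mu_i=Pr(i^*=i)$ and $H=\{i:\mu_i>\delta^4\}$, so that $|H|\le\delta^{-4}$. Define $v(\eps)={\rm sign}(Y_{i^*})e_{i^*}$ if $i^*\notin H$, and $v(\eps)=0$ otherwise. Then
$$
\|Y\|_\infty\le\max_{i\in H}|Y_i|+\inr{v,Y}.
$$
Let $\mathcal N$ be the noise operator on $\{-1,1\}^n$ with correlation $1/\sqrt3$, applied coordinatewise to vector-valued functions. It is a self-adjoint averaging operator, it multiplies linear functions by $1/\sqrt3$, and Bonami's inequality states that $\|\mathcal Nf\|_{L_2}\le\|f\|_{L_{4/3}}$ (see \cite{OD}). Since $Y$ is linear in $\eps$, we have $\E\inr{v,Y}=\sqrt3\,\E\inr{\mathcal Nv,Y}$. Moreover, $\|\mathcal Nv\|_1\le1$ pointwise, and
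$$
\E\|\mathcal Nv\|_2^2\le\sum_{i\notin H}\|v_i\|_{L_{4/3}}^2\le\sum_{i\notin H}\mu_i^{3/2}\le\delta^2 .
$$
By \eqref{eq:CS} and the Cauchy--Schwarz inequality, $\E\inr{\mathcal Nv,Y}\le5\delta$. Together with \eqref{eq:heavy}, this completes the proof.
\end{proof}

\begin{Lemma}\label{lem:moments}
For $1\le k\le q$ and every unit vector $t$,
\begin{align}
\|h_k(MD_\eps t)\|_{L_q}&\le C\delta\sqrt q\,(1+\delta\sqrt k),\label{eq:hk}\\
\|Q(D_\eps t)\|_{L_q}&\le C(\delta\sqrt q+\delta^2q).\label{eq:KW}
\end{align}
\end{Lemma}

Estimate \eqref{eq:KW} is a moment form of the Krahmer--Ward theorem. Estimates related to \eqref{eq:hk}, but with a logarithmic dependence on the dimension, appear in \cite{Men,DMS}.

\begin{proof}
For every seminorm $f$ (cf.\ \cite{DM}),
\begin{equation}\label{eq:DM}
\|f(D_\eps t)\|_{L_q}\le\E f(D_\eps t)+C\sup_{x\in K_q}f(x).
\end{equation}
To see this, write $t=t'+t''$, where $t'$ consists of the coordinates with $|t_j|>q^{-1/2}$. Then $D_\eps t'\in K_q$, and $\sqrt q(z_jt''_j)_{j=1}^n\in K_q$ for every $z\in B_2^n$. Apply \eqref{eq:conc} to $f(D_\eps t'')$, and note that $\E f(D_\eps t'')\le\E f(D_\eps t)$.

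To prove \eqref{eq:hk}, take $f(x)=h_k(Mx)\le\sqrt k\|Mx\|_\infty$ in \eqref{eq:DM}. Theorem \ref{thm:infty} bounds the first term and Lemma \ref{lem:bilinear} bounds the second.

Next, take $f(x)=|\inr{y,x}|$ for a fixed $y$. Since $\E f(D_\eps t)\le\|y\|_\infty\le h_q(y)$, we get $\|\inr{y,D_\eps t}\|_{L_q}\le Ch_q(y)$. Apply this conditionally on $(\eps_i)_{i\in I}$, with $y=MD_\eps P_It$. By homogeneity and \eqref{eq:hk} with $k=q$,
$$
\|\inr{MD_\eps P_It,D_\eps P_{I^c}t}\|_{L_q}\le C\|h_q(MD_\eps P_It)\|_{L_q}\le C(\delta\sqrt q+\delta^2q).
$$
As $|M_{jj}|\le4\delta(1+\delta)$, \eqref{eq:KW} follows from \eqref{eq:decouple}.
\end{proof}

\subsection{Estimating the error at one scale}

\begin{Theorem}\label{thm:scale}
Let $q\ge1$, and assume that $b(T)\le\sqrt q$ and $T\subset B_2^n+\sqrt qB_1^n$. Then with probability at least $1-e^{-2q}$, every $t\in T$ with $\|t\|_2\ge1/2$ satisfies $|Z(D_\eps t)|\le C\delta\sqrt q$.
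\end{Theorem}

\begin{proof}
Let $T'$ and $T''$ be given by Theorem \ref{thm:BL}, and fix a decomposition $t=t'+t''$ for each $t\in T$. By the assumption on $T$, $t''=a+a'$ with $\|a\|_2\le1$ and $\|a'\|_1\le C\sqrt q$. Let $\tau=q^{-1/2}$, and let $v$ be the truncation of $t''$ at level $\tau$, that is, $v_i=\max\{-\tau,\min\{t_i'',\tau\}\}$. Then
$$
|v_i|\le|a_i|+\min\{|a_i'|,\tau\}\qquad{\rm and}\qquad|t_i''-v_i|\le|a_i'|+a_i^2/\tau .
$$
Hence $\|v\|_2\le1+\sqrt{\tau\|a'\|_1}\le C$, and $z=t-v$ satisfies $\|z\|_1\le C\sqrt q$. Let $V$ be the set of all the vectors $v$ obtained in this way. Then $d_V\le C$, and the gaussian contraction principle \cite[Corollary 3.17]{LT} gives $\ell_*(V)\le2\ell_*(T'')\le C\sqrt q$.

Take $p=3q$. By \eqref{eq:KW}, Lemma \ref{lem:sets} applies to $A_\eps$. By \eqref{eq:hk}, Lemma \ref{lem:chain} applies to the process $v\mapsto MD_\eps v$ with the norm $h_q$ and $\kappa=C\delta(1+\delta\sqrt q)$. By Markov's inequality, with probability at least $1-2e^{-3q}\ge1-e^{-2q}$,
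\begin{equation}\label{eq:event}
\sup_{v\in V}|Z(D_\eps v)|\le C\delta\sqrt q\qquad{\rm and}\qquad\sup_{v\in V}h_q(MD_\eps v)\le C\delta\sqrt q\,(1+\delta\sqrt q).
\end{equation}
Also, $|Z(D_\eps z)|\le C\delta\sqrt q$ for every $\eps$, by \eqref{eq:l1}. We work on the event \eqref{eq:event}.

\vskip0.2cm
\noindent{\bf Case I: $\delta\sqrt q\ge1$.} By the triangle inequality,
$$
|Z(D_\eps t)|\le|Z(D_\eps z)|+|Z(D_\eps v)|+2\|v\|_2\le C\delta\sqrt q .
$$

\noindent{\bf Case II: $\delta\sqrt q<1$.} Since $\|t\|_2\ge1/2$, we have $\|z\|_2,\|v\|_2\le C\|t\|_2$ and $D_\eps z\in C\|t\|_2K_q$. By \eqref{eq:ZQ} and \eqref{eq:event},
$$
|Q(D_\eps t)|\le|Q(D_\eps z)|+|Q(D_\eps v)|+2|\inr{MD_\eps v,D_\eps z}|\le C\delta\sqrt q\,\|t\|_2 .
$$
It remains to recall that $|Z(D_\eps t)|\le|Q(D_\eps t)|/\|t\|_2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.} We may assume that $T\ne\{0\}$. Let $\beta=C_0b_p(T)$, where $C_0\ge1$ is large enough that $T\subset\beta(B_1^n+p^{-1/2}B_2^n)$; this is possible by \eqref{eq:hit}. For $j\ge0$ put $q_j=4^jp$ and $r_j=\beta/\sqrt{q_j}$. Define
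$$
S_0=r_0^{-1}T\qquad{\rm and}\qquad S_j=r_j^{-1}(T\cap r_jB_2^n)\quad(j\ge1).
$$
Each nonempty $S_j$ satisfies the assumptions of Theorem \ref{thm:scale} with $q=q_j$. Each nonzero $t\in T$ has an index $j$ for which $t/r_j\in S_j$ and $\|t/r_j\|_2\ge1/2$. Since $r_j\sqrt{q_j}=\beta$ and $\sum_je^{-2q_j}\le e^{-p}$,
\begin{equation}\label{eq:tail}
Pr\Bigl(\sup_{t\in T}|Z(D_\eps t)|>C\delta\,b_p(T)\Bigr)\le e^{-p}\qquad{\rm for\ every}\ p\ge1 .
\end{equation}
By \eqref{eq:hyper}, $b_{u^2p}(T)\le Cu\,b_p(T)$ for $u\ge1$. Applying \eqref{eq:tail} with $u^2p$ in place of $p$ and integrating the tail proves \eqref{eq:main}. The last assertion follows from \eqref{eq:tail} with $p=\max\{1,u^2\}$, because $d_T\le Cb(T)$ and, by \eqref{eq:conc}, $b_p(T)\le b(T)+C\sqrt p\,d_T$. \qed

\section{Proof of Theorem \ref{thm:perm}}\label{sec:perm}
Let $\theta_k=k\log(en/k)$. This sequence is increasing, and $\theta_k\ge k$.

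For the converse assertion, apply \eqref{eq:perm} to two sets. The set $\Sigma_k$ is invariant under $U$ and $\ell_*(\Sigma_k)\le C\sqrt{\theta_k}$, which gives (a). The set $\{e_1\}$ gives (b).

For the direct assertion we use the weights $w_k=\sqrt{\log(en/k)}$, familiar from the analysis of the Slope estimator \cite{BLT}. From now on $K_q$ and $h_q$ refer to these weights. By (a) and Lemma \ref{lem:weights}, after renaming $20\delta$ as $\delta$, we have $|Z(x)|\le\delta\|x\|_w$ for every $x$. Since $\sum_{i\le k}w_i^2\le2\theta_k$,
\begin{equation}\label{eq:sparse}
\|x\|_w\le\sqrt{2\theta_k}\quad{\rm for}\ x\in\Sigma_k,\qquad{\rm and\ so}\qquad\Sigma_k\subset\sqrt2K_{\theta_k}.
\end{equation}

\begin{Lemma}\label{lem:linear}
Let $|I|\le n/2$ and fix $(Ue_i)_{i\in I}$. Then for every $y$, every $t$ supported in $I^c$ and $q\ge1$, conditionally on these vectors,
$$
\|\inr{y,Ut}\|_{L_q}\le Ch_q(y)\|t\|_2 .
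$$
\end{Lemma}

\begin{proof}
The support function of $K_q$ is the infimal convolution of the support functions of the two balls that define it. Thus $y=y'+y''$, where $\|y'\|_2+\sqrt q\,\sigma=h_q(y)$ and $\sigma$ is the norm of $y''$ dual to $\|\cdot\|_w$. Clearly $|\inr{y',Ut}|\le h_q(y)\|t\|_2$.

By \eqref{eq:sparse}, $\sqrt k\,(y'')_k^*\le\sigma\sqrt{2\theta_k}$, that is, $(y'')_k^*\le\sigma\sqrt{2\log(en/k)}$. Conditionally, $Ue_j=\eps_je_{\pi(j)}$ for $j\in I^c$, where the $\eps_j$ are independent signs and $\pi$ is an independent uniform bijection onto a fixed set of at least $n/2$ coordinates. Assuming, as we may, that $\sigma>0$,
$$
\E\exp\bigl((y''_{\pi(j)})^2/4\sigma^2\bigr)\le\frac2n\sum_{k=1}^n\sqrt{en/k}\le4\sqrt e .
$$
So each symmetric variable $\eps_jy''_{\pi(j)}$ is $C\sigma$-subgaussian. The variables $|y''_{\pi(j)}|$ form a random permutation of a fixed list and are therefore negatively associated \cite{JP}. In particular, the mean of a product of nonnegative increasing functions of the individual variables is at most the product of the means. For every $\lambda\in\R$ this gives
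$$
\E e^{\lambda\inr{y'',Ut}}=\E\prod_j\cosh\bigl(\lambda t_j|y''_{\pi(j)}|\bigr)\le\prod_j\E\cosh\bigl(\lambda t_j|y''_{\pi(j)}|\bigr)\le e^{C\lambda^2\sigma^2\|t\|_2^2}.
$$
Hence $\|\inr{y'',Ut}\|_{L_q}\le C\sigma\sqrt q\|t\|_2\le Ch_q(y)\|t\|_2$.
\end{proof}

\begin{Lemma}\label{lem:structure}
For $t\in B_2^n$ and $q\ge1$,
$$
\|h_q(MUt)\|_{L_q}\le C\delta\sqrt q\,\bigl(1+\|\,\|AUt\|_2\|_{L_q}\bigr).
$$
\end{Lemma}

\begin{proof}
Put $y=MUt$, and define
$$
\|y\|_{[r]}=\sup_{x\in\Sigma_r}\inr{x,y},\qquad R_r=\frac{\|y\|_{[r]}}{\sqrt{q+\theta_r}},\qquad R=\max_{r\le n}R_r .
$$
Let $k$ be the largest index with $\theta_k\le q$. If there is none, set $k=0$ and $\|y\|_{[0]}=0$. For $r>k$ we have $y_r^*\le\|y\|_{[r]}/\sqrt r\le\sqrt2Rw_r$. So for $x\in K_q$,
$$
\inr{x,y}\le\|y\|_{[k]}+\sum_{r>k}x_r^*y_r^*\le\sqrt{2q}\,R+\sqrt2R\|x\|_w\le3\sqrt q\,R .
$$
It remains to estimate $R$.

If $\delta^2\theta_r>1$, then $\|Ax\|_2\le3\delta\sqrt{\theta_r}$ on $\Sigma_r$ by \eqref{eq:sparse}. As $\inr{x,y}=\inr{Ax,AUt}-\inr{x,Ut}$, we obtain $R_r\le3\delta(1+\|AUt\|_2)$.

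If $\delta^2\theta_r\le1$, put $q_r=q+\theta_r$. For $x\in\Sigma_r$, Lemma \ref{lem:linear} with $I=\emptyset$, followed by \eqref{eq:sparse} and Lemma \ref{lem:bilinear}, gives
$$
\|\inr{x,y}\|_{L_{q_r}}=\|\inr{Mx,Ut}\|_{L_{q_r}}\le Ch_{q_r}(Mx)\le C\delta\sqrt{q_r}.
$$
Choosing a $1/2$-net in each $r$-dimensional coordinate sphere, $\|y\|_{[r]}$ is at most twice the maximum of $\binom nr5^r\le e^{3\theta_r}$ such variables. Therefore $\|R_r\|_{L_{q_r}}\le C\delta$. Since $\sum_re^{-q_r}\le1$, \eqref{eq:max} shows that the maximum of $R_r$ over these indices has $L_q$ norm at most $C\delta$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:perm}.} Fix a unit vector $t$ and put $\Psi=\|Q(Ut)\|_{L_q}$, where $q\ge1$ if (b) holds and $q\ge\log(en)$ otherwise. We estimate the two terms in \eqref{eq:decouple}.

For the first, $Q(Ue_j)=2Z(Ue_j)+Z(Ue_j)^2$ has $L_q$ norm at most $C(\delta\sqrt q+\delta^2q)$. This follows from (b) or, when $q\ge\log(en)$, from (a) with $k=1$.

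For the second, let $t'=P_It-P_{I^c}t$. Then $P_It=(t+t')/2$ and $Ut'$ is distributed as $Ut$. Hence
$$
\|\,\|AUP_It\|_2\|_{L_q}\le\|\,\|AUt\|_2\|_{L_q}\le1+\sqrt\Psi .
$$
By Lemma \ref{lem:linear} with $y=MUP_It$, and then Lemma \ref{lem:structure},
$$
\|\inr{MUP_It,UP_{I^c}t}\|_{L_q}\le C\|h_q(MUP_It)\|_{L_q}\le C\delta\sqrt q\,(1+\sqrt\Psi).
$$
Thus $\Psi\le C(\delta\sqrt q+\delta^2q+\delta\sqrt{q\Psi})$, which implies that $\Psi\le C'(\delta\sqrt q+\delta^2q)$. Lemma \ref{lem:sets}, applied to $AU$, completes the proof. \qed

\section{Application -- A partial Hadamard matrix}\label{sec:appl}
Let $n=2^r$ and identify the coordinates of $\R^n$ with $\mathbb F_2^r$. For $m\le n$, let $\xi_1,\dots,\xi_m$ be independent and uniform in $\mathbb F_2^r$, and set
$$
A_{j,z}=m^{-1/2}(-1)^{\inr{\xi_j,z}}.
$$
The product $AUt$ can be computed in $O(n\log n)$ operations. We use the following special case of \cite[Theorem 1.1]{BDJR}.

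\begin{Theorem}[\cite{BDJR}]\label{thm:BDJR}
If $0<\rho<c_0$ and $m\ge c_1\rho^{-2}k\log(en)\log^2(k/\rho)$, then with probability at least $1-2\exp(-c_2\rho^2m/k)$ we have $\sup_{x\in\Sigma_k}|\|Ax\|_2^2-1|\le c_3\rho$.
\end{Theorem}

\begin{Theorem}\label{thm:had}
With probability at least $1-2/\sqrt n$ over the choice of the rows, the following holds. For every $T\subset\R^n$ and $p\ge1$,
$$
\Bigl\|\sup_{t\in T}\bigl|\|AUt\|_2-\|t\|_2\bigr|\Bigr\|_{L_p(U)}\le C\frac{\log^{3/2}(em)}{\sqrt m}\bigl(\ell_*(T)+\sqrt p\,d_T\bigr).
$$
\end{Theorem}

\begin{proof}
The columns of $A$ are unit vectors, so it suffices to verify condition (a) of Theorem \ref{thm:perm}. We define two events.

First, let $\delta_0=C_0\log(em)\sqrt{\log(en)/m}$. For each $k\le\delta_0^{-2}$ apply Theorem \ref{thm:BDJR} with $\rho=c\delta_0\sqrt k$, where $c$ is small and $C_0$ is large in terms of $c$. Then $k/\rho\le m$, the condition on $m$ holds, and the probability of failure is at most $n^{-2}$. So with probability at least $1-1/n$, $A$ is $\delta_0$-regular (for $\delta_0>1$ this is automatic). By \eqref{eq:allk}, $|Z(x)|\le3\delta_0\sqrt k$ on $\Sigma_k$ for every $k$.

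Second, let $L=\lfloor\log n/(4\log(em))\rfloor$. With probability at least $1-m^{2L}/n\ge1-1/\sqrt n$, no nonempty collection of at most $2L$ of the $\xi_j$ sums to zero. In that case the functions $z\mapsto(-1)^{\inr{\xi_j,z}}$ are $2L$-wise independent signs on $\mathbb F_2^r$. Khintchine's inequality for even moments then gives
\begin{equation}\label{eq:khin}
\Bigl(\frac1n\sum_z|(A^*v)_z|^{2q}\Bigr)^{1/2q}\le C\sqrt{q/m}\qquad{\rm for}\ v\in S^{m-1},\ 1\le q\le L .
\end{equation}

Assume that both events hold. Fix $k$ and $x\in\Sigma_k$, and put $q=\log(en/k)\ge1$.

If $q>L$, then $q\ge(L+1)/2$, and so $\log(en)\le9q\log(em)$. Hence
$$
|Z(x)|\le3\delta_0\sqrt k\le C\log^{3/2}(em)\sqrt{\theta_k/m}.
$$

If $q\le L$, H\"older's inequality and \eqref{eq:khin} give
$$
\|Ax\|_2\le\sup_{v\in S^{m-1}}\|A^*v\|_{[k]}\le C\sqrt k\,(n/k)^{1/2q}\sqrt{q/m}\le C'\sqrt{\theta_k/m}.
$$
In this case $L\ge1$, so $n\ge(em)^4$ and $\theta_k\ge k\ge n^{3/4}\ge m$. Therefore $|Z(x)|\le\max\{1,\|Ax\|_2\}\le C\sqrt{\theta_k/m}$.
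\end{proof}

Consequently, for a typical choice of the rows and any $T\subset S^{n-1}$, the matrix $AU$ has distortion at most $\rho$ on $T$ with probability at least $1-\eta$, provided that
$$
\frac m{\log^3(em)}\ge C\rho^{-2}\bigl(\ell_*^2(T)+\log(1/\eta)\bigr).
$$
This condition does not involve $n$. Sun and Xu \cite{SX} recently obtained such an $n$-free bound, with a fourth power of the logarithm, using three Hadamard transforms interlaced with random signs. They also showed that two such blocks are not enough. Theorem \ref{thm:had} shows that one transform suffices if the signs are accompanied by a permutation.

\end{document}
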